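\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\id}{{\rm id}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\re}{\operatorname{Re}}

\title[K3 surfaces and the $5$-adic logarithm]
{Salem polynomials of K3 surfaces with Picard number 2
and the $5$-adic logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hashimoto, Keum and Lee listed the Salem polynomials of symplectic and
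anti-symplectic automorphisms of projective K3 surfaces with Picard number $2$,
using Bir\'o's computer-assisted solution of a class number one problem.
We give a short proof that needs neither Bir\'o's theorem nor a computer.
The class number problem is settled by expanding a finite sum of $5$-adic
logarithms modulo $25$.
\end{abstract}

\maketitle

\section{Introduction}

By a K3 surface we mean a simply connected compact complex surface $X$ whose
canonical bundle is trivialized by a holomorphic $2$-form $\omega_X$.
Assume that $X$ is projective and that its Picard lattice $S_X$ has rank $2$.
For such surfaces, Galluzzi, Lombardo and Peters \cite{GLP} described $\Aut(X)$
in terms of the binary quadratic form on $S_X$.

Let $\varphi\in\Aut(X)$ have infinite order and satisfy
$\varphi^*\omega_X=\varepsilon\omega_X$, where $\varepsilon=1$ (the symplectic
case) or $\varepsilon=-1$ (the anti-symplectic case).
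Its characteristic polynomial on $S_X$ is a Salem polynomial $x^2-ux+1$.
Hashimoto, Keum and Lee \cite{HKL} found exactly which $u$ occur:

\begin{mainthm}
Let $\varepsilon\in\{\pm1\}$ and $u\in\Z$, and put
\begin{equation}
 A_{1}:=\Z_{\geq4},\qquad A_{-1}:=\Z_{\geq4}\setminus\{5,7,13,17\}.
\end{equation}
Then each of the following conditions implies the other.
\begin{enumerate}
\item Some projective K3 surface $X$ with Picard number $2$ has an automorphism
$\varphi$ of infinite order with $\varphi^*\omega_X=\varepsilon\omega_X$ and
$\tr(\varphi^*|_{S_X})=u$.
\item There is $\alpha\in A_\varepsilon$ with $u=\alpha^2-2\varepsilon$.
\end{enumerate}
\end{mainthm}

The difficulty lies in the case where $\varepsilon=-1$ and $\alpha$ is odd.
This case contains Yokoi's conjecture, which says that $\Q(\sqrt{\alpha^2+4})$
has class number greater than $1$ if $\alpha>17$ and $\alpha^2+4$ is square-free
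(see Section \ref{SECT_app}).
At this point \cite{HKL} quotes Bir\'o \cite{Bi}, who proved the conjecture
by a computer sieve involving characters of conductors $175$ and $61$ and prime
ideals above $41$, $61$ and $1861$.
For the other cases \cite{HKL} uses results of \cite{GLP}, tables of quadratic
forms and a theorem of Mollin on continued fractions.

In the present paper we prove Main Theorem without any of these inputs.
We assume only textbook facts on K3 surfaces and quadratic fields.
The difficult case goes as follows.
Suppose that every even lattice of rank $2$ and discriminant $-(\alpha^2+4)$ has
a vector of square $-2$, and choose the sign of $n=\pm\alpha$ so that
$n\equiv1\pmod4$.
One reduces easily to $n\equiv2,3\pmod5$.
Counting ideals in two ways gives, for each power $q$ of $5$, a congruence
\begin{equation}
 F(n)\equiv2\lambda(n+1)\pmod q,
\end{equation}
where $F$ is an explicit finite sum of $5$-adic logarithms and $\lambda$ depends
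only on $q$.
On each of the two classes modulo $5$, the function $F$ is quadratic modulo
$25$, with a nonzero leading coefficient independent of $q$.
So each class contains at most two such $n$.
These places are already taken by $-3,17$ and by $-7,13$.

\begin{remark}
(i) The reduction to lattices follows \cite{HKL}, and Lemma \ref{LEM_pell} is a
version of their key lemma with a shorter proof.
That $u+2\varepsilon$ is a square also follows from a theorem of Gross and
McMullen; see Takada \cite{T}, who treats the remaining actions on $\omega_X$.

(ii) Comparing two evaluations of a twisted zeta function at $s=0$ is the
starting point of \cite{Bi}; see also \cite{BG}.
We evaluate by Shintani's method \cite{S}, and avoid poles by a twist with roots
of unity (here $\pm1$), as Cassou-Nogu\`es \cite{CN} does.

(iii) The plan of locating the fields of class number one among the zeros of a
$p$-adic analytic function is due to Caeiro and Darmon \cite{CD}.
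Their function comes from elliptic curves, and their argument is conditional on
conjectures about Stark--Heegner points.
Our function is elementary, and the congruence is unconditional.
It is a finite form of differentiating a $p$-adic $L$-function at a trivial zero
(cf.\ \cite{FG}).
The final count is of the kind familiar from Skolem's method.
\end{remark}

Section \ref{SECT_lattices} contains four elementary lemmas on lattices of rank
$2$, and Section \ref{SECT_k3} translates condition (1) into a condition on
such lattices.
Main Theorem is proved in Section \ref{SECT_proof}.
In Section \ref{SECT_app} we recover Bir\'o's theorem.

\section{Lattices}\label{SECT_lattices}

For $D>0$, let $\LL_D$ be the set of even lattices of rank $2$ and discriminant
$-D$.
Thus $L\in\LL_D$ is $\Z^2$ with a Gram matrix
\begin{equation}
 Q=\begin{pmatrix}2a&b\\b&2c\end{pmatrix},\qquad
 a,b,c\in\Z,\quad b^2-4ac=D.
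\end{equation}
It has signature $(1,1)$, and $D\equiv0,1\pmod4$.
We attach to it the form $f_L:=ax^2+bxy+cy^2$.
A \emph{root} of $L$ is a vector of square $-2$, that is, a solution of
$f_L=-1$.
Let $\LL_D^\star\subset\LL_D$ consist of the lattices without roots.
We write $SO(L)$ for the group of isometries of determinant $1$, and
$A(L):=Q^{-1}\Z^2/\Z^2$ for the discriminant group.

\begin{lemma}\label{LEM_pell}
Let $L\in\LL_D$ and $\varepsilon\in\{\pm1\}$.
\begin{enumerate}
\item If $g\in SO(L)$ has trace $u>2$ and acts on $A(L)$ as
$\varepsilon\cdot\id$, then $u=\alpha^2-2\varepsilon$ and
$\alpha^2-D\beta^2=4\varepsilon$ for some $\alpha,\beta\in\Z_{>0}$.
\item If $D=\alpha^2-4\varepsilon$ with $\alpha\in\Z$, then some $g\in SO(L)$ of
trace $\alpha^2-2\varepsilon$ acts on $A(L)$ as $\varepsilon\cdot\id$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $J:=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and
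$R:=JQ=\left(\begin{smallmatrix}-b&-2c\\2a&b\end{smallmatrix}\right)$.
Then $R^2=D$, $\det R=-D$ and $R^TQ=-QR$.
An isometry $g$ acts on $A(L)$ as $\varepsilon\cdot\id$ exactly when
$(g-\varepsilon)R^{-1}$ is an integer matrix.

(1) From $gJg^T=J$ and $g^TQg=Q$ we get $gR=Rg$.
Put $m:=(u-2\varepsilon)/D$.
As $g^2=ug-1$, the integer matrix $h:=(g-\varepsilon)R^{-1}$ satisfies
$h^2=mg$ and $\det h=\varepsilon m$.
Hence $m\in\Z_{>0}$ and
\[
 (\tr h)^2=\tr(h^2)+2\det h=m(u+2\varepsilon).
\]
So $u+2\varepsilon=k\alpha^2$ and $m=k\beta^2$ with the same square-free $k>0$,
and $k(\alpha^2-D\beta^2)=4\varepsilon$.
Since $\alpha^2-D\beta^2\not\equiv2\pmod4$, we have $k=1$.

(2) As $\alpha\equiv b\pmod2$, the matrix $h:=(\alpha+R)/2$ is integral.
It has trace $\alpha$ and determinant $\varepsilon$, and $h^TQh=\varepsilon Q$.
So $g:=h^2=\varepsilon+hR$ is as required.
\end{proof}

For $n\in\Z$ put $N_n(x,y):=x^2+nxy-y^2$.
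In the rest of this section,
\begin{equation}\label{EQ_eta}
 \alpha\in\Z_{>0},\qquad D:=\alpha^2+4,\qquad \eta:=(\alpha+\sqrt D)/2 .
\end{equation}
Note that $D$ is not a square.
Let $z'$ be the conjugate of $z\in\Q(\sqrt D)$ and $Nz:=zz'$ its norm.
Then $\eta^2=1+\alpha\eta$, $N\eta=-1$ and $N(x+y\eta)=N_\alpha(x,y)$.
We call $\alpha$ \emph{exceptional} if $\LL^\star_{\alpha^2+4}=\emptyset$.
The next lemma is classical (cf.\ \cite[Fact B]{Bi}).

\begin{lemma}\label{LEM_norm}
With the notation \eqref{EQ_eta}, the following hold.
\begin{enumerate}
\item The totally positive units of $\Z[\eta]$ are the powers of $\eta^2$, and
no prime $p<\alpha$ is a value of $N_\alpha$.
\item If $L\in\LL_D$ and $f_L$ takes the value $1$ or $-1$, then $f_L=N_\alpha$
in a suitable basis.
\item If $D$ is a square modulo $4p$ for a prime $p<\alpha$, then $\alpha$ is
not exceptional.
\end{enumerate}
\end{lemma}

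\begin{proof}
(1) Let $z\in\Z[\eta]$ have positive norm.
After multiplying by $\pm\eta^{2i}$, we may assume that $z>0$ and
$1\leq z/z'<\eta^4$, that is, $z\in\R_{>0}+\R_{\geq0}\,\eta^2$.
Then $z=x+y\eta$ with $0\leq y<\alpha x$, and $Nz=x^2+y(\alpha x-y)$.
This equals $1$ only for $z=1$.
It is a square if $y=0$, and it is at least $x^2+\alpha x-1\geq\alpha$
otherwise.

(2) In some basis $f_L=\pm(x^2+bxy+cy^2)$, where $b\equiv\alpha\pmod2$.
A substitution $x\mapsto x+ky$ turns this into $\pm N_\alpha$, and
$-N_\alpha(x,y)=N_\alpha(y,-x)$.

(3) Write $D=b^2-4pc$.
The form $px^2+bxy+cy^2$ takes the value $p$, so by (1) and (2) it does not take
the value $-1$.
\end{proof}

\begin{lemma}\label{LEM_small}
The numbers $\alpha=1,2,3,5,7,13,17$ are exceptional.
In other words, $\LL_D^\star=\emptyset$ for $D=5,8,13,29,53,173,293$.
\end{lemma}

\begin{proof}
Let $L\in\LL_D$.
Starting from a nonzero vector that minimizes $|f_L|$, we find a basis with
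$|b|\leq|a|\leq|c|$.
Then $D>0$ forces $ac<0$, so $4a^2\leq D$.
If a prime $p$ divides $a$, then $4p^2\leq D$ and $D$ is a square modulo $4p$.
The possibilities $p=2,3,5,7$ are excluded in turn by
\begin{gather*}
 29\equiv53\equiv173\equiv293\equiv5\pmod 8,\qquad
 53\equiv173\equiv293\equiv2\pmod 3,\\
 173\equiv293\equiv3\pmod5,\qquad 293\equiv6\pmod7 .
\end{gather*}
Hence $a=\pm1$.
By Lemma \ref{LEM_norm}(2), $f_L$ takes the value $N_\alpha(0,1)=-1$.
\end{proof}

\begin{lemma}\label{LEM_pid}
If $\alpha$ is odd and exceptional, then $D$ is square-free, $\Z[\eta]$ is the
ring of integers of $\Q(\sqrt D)$, and all its ideals are principal.
\end{lemma}

\begin{proof}
Suppose that $p^2\mid D$ for a prime $p$.
Then $p$ is odd and $D\geq2p^2$, so $p<\alpha$.
Also $D\equiv p^2\pmod{4p}$, contrary to Lemma \ref{LEM_norm}(3).
This proves the first two assertions.
On a nonzero ideal $\mathfrak a$, the function $Nz/N\mathfrak a$ is an integral
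binary form of discriminant $D$.
It takes the value $-1$ at some $z\in\mathfrak a$, and then $\mathfrak a=(z)$.
\end{proof}

\section{K3 surfaces}\label{SECT_k3}

Let $X$ be a projective K3 surface.
Its Picard lattice $S_X$ consists of the classes in $H^2(X,\Z)$ orthogonal to
$\omega_X$.
It is non-degenerate, and we write $T_X$ for its orthogonal complement.
The positive cone is the component of $\{x\in S_X\otimes\R\mid x^2>0\}$ that
contains the ample classes.
We use four standard facts; see \cite[Chapters 7, 8, 14, 15]{H}.
\begin{itemize}
\item[(a)] Every even lattice of signature $(1,1)$ is the Picard lattice of a
projective K3 surface.
\item[(b)] The ample cone is a connected component of the complement, in the
positive cone, of the hyperplanes $\delta^\perp$ with $\delta\in S_X$ and
$\delta^2=-2$.
\item[(c)] (Global Torelli theorem.) The map $\varphi\mapsto\varphi^*$ is a
bijection from $\Aut(X)$ to the set of isometries of $H^2(X,\Z)$ that preserve
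$\C\omega_X$ and the ample cone.
\item[(d)] An isometry $(g,\varepsilon\cdot\id)$ of $S_X\oplus T_X$ extends to
$H^2(X,\Z)$ if and only if $g$ acts on $A(S_X)$ as $\varepsilon\cdot\id$.
\end{itemize}

\begin{proposition}\label{PROP_k3}
Condition {\rm(1)} of Main Theorem holds if and only if $u>2$ and, for some
$D>0$ and $L\in\LL_D^\star$, there is $g\in SO(L)$ of trace $u$ acting on $A(L)$
as $\varepsilon\cdot\id$.
\end{proposition}

\begin{proof}
An isometry $g$ of a real plane of signature $(1,1)$ either exchanges the two
isotropic lines and is a reflection, or multiplies them by numbers
$\rho$ and $\rho^{-1}$.
So $g$ has infinite order and preserves the positive cone if and only if
$\det g=1$ and $\tr g>2$.
In that case the orbit of any ray in the positive cone approaches both boundary
rays, so no smaller nonempty convex cone is invariant.

Let $\varphi$ be as in condition (1), and put $g:=\varphi^*|_{S_X}$.
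For $x\in T_X$ the class $\varphi^*x-\varepsilon x$ is orthogonal to $\omega_X$,
so it lies in $S_X\cap T_X=0$.
Thus $g$ acts on $A(S_X)$ as $\varepsilon\cdot\id$ by (d), and has infinite
order by (c).
It follows that $\det g=1$, that $u>2$, and that the ample cone is the whole
positive cone.
By (b), $S_X$ has no roots.

Conversely, given $L$ and $g$, choose $X$ with $S_X\cong L$ by (a).
By (b), $g$ preserves the ample cone.
By (d) and (c), $(g,\varepsilon\cdot\id)$ is induced by an automorphism, which
satisfies condition (1).
\end{proof}

\section{Proof of Main Theorem}\label{SECT_proof}

\subsection{Preparation}

Assume condition (1).
By Proposition \ref{PROP_k3} and Lemma \ref{LEM_pell}(1), there are
$\alpha,\beta,D\in\Z_{>0}$ with
\begin{equation}\label{EQ_necessary}
 u=\alpha^2-2\varepsilon,\qquad D\beta^2=\alpha^2-4\varepsilon,\qquad
 \LL_D^\star\neq\emptyset .
\end{equation}
If $\alpha\notin A_\varepsilon$, then $D\beta^2$ is one of
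$5,8,13,29,53,173,293$.
As $D\neq2$, this forces $\beta=1$ and contradicts Lemma \ref{LEM_small}.
So (1) implies (2).

By Proposition \ref{PROP_k3} and Lemma \ref{LEM_pell}(2), the converse follows
once we show
\begin{equation}\label{EQ_goal}
 \LL^\star_{\alpha^2-4\varepsilon}\neq\emptyset
 \qquad\text{for all }\alpha\in A_\varepsilon .
\end{equation}

\subsection{Symplectic case}

As in \cite{GLP,HKL}, we take the form $x^2-\alpha xy+y^2$, of discriminant
$\alpha^2-4$.
Suppose that it takes the value $-1$, and choose a solution with $x\geq y>0$ and
$x+y$ minimal.
The second root of $T^2-\alpha yT+y^2+1$ is the positive integer
$\tilde x=\alpha y-x=(y^2+1)/x$, so $\tilde x\geq x$ by minimality.
Therefore
\[
 0\leq(y-x)(y-\tilde x)=(2-\alpha)y^2+1,
\]
and $\alpha\leq3$.
This proves \eqref{EQ_goal} for $\varepsilon=1$.

\subsection{Anti-symplectic case}

We use the notation \eqref{EQ_eta}, and must show that no $\alpha\in A_{-1}$ is
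exceptional.

\subsubsection{Case of odd $\alpha$}

Let $\chi$ be the nontrivial Dirichlet character modulo $4$.

\begin{proposition}\label{PROP_two}
For each $r\in\{2,3\}$, at most two odd exceptional numbers $\alpha$ satisfy
$\chi(\alpha)\alpha\equiv r\pmod5$.
\end{proposition}

This proposition settles the odd case.
Indeed, $3,17,7,13$ are exceptional by Lemma \ref{LEM_small}, and their values
of $\chi(\alpha)\alpha$ are
\[
 -3\equiv17\equiv2,\qquad -7\equiv13\equiv3\pmod5 .
\]
So no other odd $\alpha\equiv\pm2\pmod5$ is exceptional.
If $\alpha>5$ is odd and $\alpha\equiv0,\pm1\pmod5$, then $D\equiv3^2$ or
$5^2\pmod{20}$, and $\alpha$ is not exceptional by Lemma \ref{LEM_norm}(3).

We deduce Proposition \ref{PROP_two} from four lemmas.
The first is a two-dimensional form of $1-1+1-\cdots=1/2$.

\begin{lemma}\label{LEM_cone}
Let $v,w$ be linearly independent elements of a discrete subgroup
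$\Lambda\subset\R^2$, and let $\Phi\colon\Lambda\to\Z$ satisfy
$\Phi(z+v)=\Phi(z+w)=-\Phi(z)$.
Write $z=(z_1,z_2)$ and put
\[
 C:=\Lambda\cap(\R_{>0}v+\R_{>0}w),\quad
 P:=\Lambda\cap\bigl((0,1]v+(0,1]w\bigr),\quad
 \sigma:=\sum_{z\in P}\Phi(z).
\]
\begin{enumerate}
\item If $v_1,w_1>0$, then $\sum_{z\in C}\Phi(z)e^{-tz_1}\to\sigma/4$ as
$t\to+0$.
\item If $v,w\in\R_{\geq0}^2$, then $\sum_{z\in C}\Phi(z)(z_1z_2)^{-s}$ extends
holomorphically from $\re s>1$ to $\re s>-1$, with value $\sigma/4$ at $s=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $C$ is the disjoint union of the $P+iv+jw$ with $i,j\in\Z_{\geq0}$.
So for $\tau\in\R^2$ with $\tau\cdot v>0$ and $\tau\cdot w>0$,
\[
 \sum_{z\in C}\Phi(z)e^{-\tau\cdot z}
 =\frac{\sum_{z\in P}\Phi(z)e^{-\tau\cdot z}}
 {(1+e^{-\tau\cdot v})(1+e^{-\tau\cdot w})}=:H(\tau).
\]
The function $H$ is smooth on $\R^2$ and $H(0)=\sigma/4$, which gives (1).

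In (2), the points of $P$ have positive coordinates, so $H$ and its derivatives
decay exponentially on $\R_{\geq0}^2$.
On $P+iv+jw$ the product $z_1z_2$ is at least a fixed positive multiple of
$(i+1)(j+1)$.
Hence for $\re s>1$ the series converges absolutely, and it equals
\[
 \frac1{\Gamma(s)^2}\int_{\R_{>0}^2}H(\tau)(\tau_1\tau_2)^{s-1}d\tau
 =\frac1{\Gamma(s+1)^2}\int_{\R_{>0}^2}
 \frac{\partial^2H}{\partial\tau_1\partial\tau_2}\,(\tau_1\tau_2)^{s}\,d\tau ,
\]
where we have integrated by parts in each variable.
The right side is holomorphic for $\re s>-1$ and equals $H(0)$ at $s=0$.
\end{proof}

For $T<0$, a sum $\sum_{0\leq j<T}$ will mean $-\sum_{T\leq j<0}$.
With this convention, $\sum_{0\leq j<T}j^e$ is given for all $T\in\Z$ by one
integer-valued polynomial of degree $e+1$.
For an odd integer $q>0$, an even function $\psi$ on $\Z$, and $n\in\Z$, we
define $F_{q,\psi}(n):=U(n)+V(n)$, where
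\begin{align}
 U(n)&:=\sum_{0<x,y<2q}\chi(xy)\,\psi\bigl(N_n(x,y)\bigr),\\
 V(n)&:=\sum_{k=1}^{q}\mu_k\sum_{0\leq j<kn}\psi\bigl(N_n(2k,2j+1)\bigr),
\end{align}
with $\mu_k:=2(-1)^{k-1}$ for $k<q$ and $\mu_q:=1$.
The identities $N_{-n}(x,y)=-N_n(y,x)=N_n(x,-y)$ show that $U$ is even and $V$
is odd.

\begin{lemma}\label{LEM_identity}
Let $\alpha$ be odd and exceptional, let $n:=\chi(\alpha)\alpha$, and let
$\chi_D$ be the quadratic character modulo $D$ attached to $\Q(\sqrt D)$.
If $\psi\colon\Z\to\Z$ is even and periodic modulo an odd number $q>0$, then
\begin{equation}\label{EQ_identity}
 \sum_{a=1}^{2q}\ \sum_{b=1}^{2qD}\chi(ab)\chi_D(b)\psi(ab)
 =2\chi(\alpha)F_{q,\psi}(n).
\end{equation}
\end{lemma}

\begin{proof}
The function $\theta:=\chi\psi$ is odd, vanishes on even integers, and satisfies
$\theta(m+2q)=-\theta(m)$.
Using Lemma \ref{LEM_pid}, we compute in two ways the value at $s=0$ of
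\[
 Z(s):=\sum_{\mathfrak a}\theta(N\mathfrak a)\,(N\mathfrak a)^{-s},
\]
where $\mathfrak a$ runs over the nonzero ideals of $\Z[\eta]$.

There are $\sum_{b\mid m}\chi_D(b)$ ideals of norm $m$, so
$Z(s)=\sum_{a,b\geq1}\theta(ab)\chi_D(b)(ab)^{-s}$.
By Lemma \ref{LEM_cone}(2) with $\Lambda=\Z^2$, $v=(2q,0)$ and $w=(0,2qD)$,
the left side of \eqref{EQ_identity} is $4Z(0)$.

Next embed $\Lambda=\Z[\eta]$ in $\R^2$ by $z\mapsto(z,z')$.
The ring $\Lambda/2\Lambda$ is the field with four elements, and $\eta$ has
order $3$ in it.
Put
\[
 \Phi(z):=\theta(Nz)\ \text{ if }z\equiv\eta\pmod2,\qquad
 \Phi(z):=0\ \text{ otherwise}.
\]
Let $i\in\{0,2,3,6\}$.
Since $\eta^i\not\equiv\eta\pmod 2$, the function $\Phi$ vanishes on
$\Lambda\cap\R\eta^i=\Z\eta^i$.
If $z\equiv\eta$, then $z(\eta^i)'\equiv\eta^{1-i}$ is congruent to $\eta$ or
$1+\eta$ modulo $2$, and so has odd trace.
This gives $N(z+2q\eta^i)\equiv Nz+2q\pmod{4q}$.
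Hence $\Phi(z+2q\eta^i)=-\Phi(z)$ for all $z\in\Lambda$.
For $i<j$ in $\{0,2,3,6\}$, let $C_{ij}$, $P_{ij}$, $\sigma_{ij}$ be as in
Lemma \ref{LEM_cone} with $v=2q\eta^i$ and $w=2q\eta^j$.

Every ideal of odd norm has a totally positive generator, as $N\eta=-1$.
By Lemma \ref{LEM_norm}(1) it is unique up to powers of $\eta^2$.
We may take it congruent to $\eta$ modulo $2$, and it is then unique up to
powers of $\eta^6$.
Exactly one such generator lies in $C_{06}$.
So $Z(s)=\sum_{z\in C_{06}}\Phi(z)(Nz)^{-s}$, and $4Z(0)=\sigma_{06}$ by
Lemma \ref{LEM_cone}(2).

The slopes $z'/z$ of $1,\eta^2,\eta^6,\eta^3$ decrease in this order.
By Lemma \ref{LEM_cone}(1), cutting $C_{03}$ along $\eta^2$ or along $\eta^6$
gives
\[
 \sigma_{03}=\sigma_{02}+\sigma_{23}=\sigma_{06}+\sigma_{36}.
\]
Moreover $\Phi(\eta^3z)=-\Phi(z)$, so $\sigma_{36}=-\sigma_{03}$.
Thus $4Z(0)=2(\sigma_{02}+\sigma_{23})$.

The points of $P_{23}$ congruent to $\eta$ are the $z=\eta^2(x+y\eta)$ with
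$x,y$ odd and $0<x,y<2q$.
For these, $Nz=N_\alpha(x,y)\equiv\alpha xy\pmod4$.
Hence $\sigma_{23}=\chi(\alpha)U(\alpha)$.

In the coordinates $z=x+y\eta$, the parallelogram defining $P_{02}$ has vertices
$(0,0)$, $(2q,0)$, $(2q,2q\alpha)$, $(4q,2q\alpha)$, and $\Phi$ vanishes on its
boundary.
The half-turn $z\mapsto2q+2q\eta^2-z$ preserves $\Phi$ and exchanges the parts
$x<2q$ and $x>2q$.
The points with $x\leq2q$ that are congruent to $\eta$ are the $(2k,2j+1)$ with
$1\leq k\leq q$ and $0\leq j<k\alpha$.
For these, $Nz\equiv2k-1\pmod4$.
Hence $\sigma_{02}=V(\alpha)$.

Altogether
$4Z(0)=2\chi(\alpha)U(\alpha)+2V(\alpha)=2\chi(\alpha)F_{q,\psi}(n)$.
\end{proof}

From now on $q\geq5$ is a power of $5$, and
$\log(1+x)=x-x^2/2+\cdots$ is the $5$-adic logarithm on $1+5\Z_5$.
We define an even function $\ell\colon\Z\to\Z_5$ by
\[
 \ell(a):=\tfrac14\log(a^4)\ \text{ if }5\nmid a,\qquad
 \ell(a):=0\ \text{ if }5\mid a .
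\]
For $a,b$ prime to $5$ we have $\ell(ab)=\ell(a)+\ell(b)$, and also
$\ell(b)=\ell(a)+\log(b/a)$ if $a\equiv b\pmod5$.
In particular, $\ell(a)\bmod q$ depends only on $a\bmod q$.
Put $\lambda_q:=\sum_{a=1}^{2q}\chi(a)\ell(a)$.

\begin{lemma}\label{LEM_linear}
If $\alpha\equiv\pm2\pmod5$ is odd and exceptional and $n:=\chi(\alpha)\alpha$,
then
\begin{equation}
 F_{q,\ell}(n)\equiv2\lambda_q\,(n+1)\pmod q .
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{LEM_identity}, with modulus $1$ and $\psi=1$, gives
\[
 B:=\sum_{b=1}^{2D}\chi\chi_D(b)=2\chi(\alpha)(n+1).
\]
The characters $\chi$ and $\chi\chi_D$ change sign under translation by $2$ and
$2D$ respectively.
So $\sum_{a=1}^{2m}\chi(a)=1$ and $\sum_{b=1}^{2mD}\chi\chi_D(b)=B$ for all odd
$m>0$.
We use this for $m=q$ and $m=q/5$.
Since $\chi(5)=1$, and $\chi_D(5)=-1$ because $D\equiv3\pmod5$, we obtain
\[
 \sum_{a\leq2q,\ 5\nmid a}\chi(a)=0,\qquad
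 \sum_{b\leq2qD,\ 5\nmid b}\chi\chi_D(b)=2B .
\]
Now let $\psi(a)\in\{0,\dots,q-1\}$ be the residue of $\ell(a)$ modulo $q$.
On the left side of \eqref{EQ_identity}, only the terms with $5\nmid ab$
contribute, and for these $\psi(ab)\equiv\ell(a)+\ell(b)$.
So the left side is congruent to $2B\lambda_q$ modulo $q$.
Dividing by $2\chi(\alpha)$ gives the assertion.
\end{proof}

Let $\M$ be the $\Z_5$-module of functions $\Z\to\Z_5$ of the form
$t\mapsto\sum_{j\geq0}a_jt^j$, where $a_j\in\Z_5$, $a_j\to0$, and
$25\mid a_j$ for all $j\geq2$.

\begin{lemma}\label{LEM_quadratic}
For $r\in\{2,3\}$ we have $F_{q,\ell}(r+5t)\in10rt^2+\M$.
\end{lemma}

\begin{proof}
Put $n=r+5t$.
In the inner sum of $V(n)$ we set aside the terms $0\leq j<kr$ and sort the
rest by $j$ modulo $5$.
Then $F_{q,\ell}(n)$ is a fixed integer combination of terms $\ell(N_n(x,y))$,
with $x,y$ independent of $t$, plus
\[
 \sum_{k=1}^q\mu_k\sum_yE_{k,y}(t),\qquad
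 E_{k,y}(t):=\sum_{0\leq i<kt}\ell\bigl(N_n(2k,y+10i)\bigr).
\]
Here $y$ runs over $2kr+1,2kr+3,\dots,2kr+9$, a complete residue system modulo
$5$.

Fix $x,y$ and put $\nu:=N_r(x,y)$.
Then
\[
 N_n(x,y+10i)=\nu+5\bigl(xyt+2(rx-2y)i\bigr)+25(2xti-4i^2).
\]
If $5\mid\nu$, then $\ell$ vanishes on all these numbers.
Otherwise the logarithmic series gives
\begin{equation}\label{EQ_expand}
 \ell\bigl(N_n(x,y+10i)\bigr)
 =\ell(\nu)+\frac5\nu\bigl(xyt+2(rx-2y)i\bigr)+\sum_{e\geq2}p_e(t,i),
\end{equation}
where $p_e$ is homogeneous of degree $e$ with coefficients in $(5^e/e!)\Z_5$.
An integer-valued polynomial of degree at most $e+1$ has denominators dividing
$(e+1)!$.
Also, $m!$ has $5$-adic valuation at most $(m-1)/4$ for $m\geq1$.
So the coefficients of $p_e(t,0)$ and of $\sum_{0\leq i<kt}p_e(t,i)$ have
valuation at least
\[
 e-\frac{e-1}4-\frac e4=\frac{2e+1}4 .
\]
This exceeds $1$ and tends to infinity, so in both cases the terms with $e\geq2$
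add up to an element of $\M$.

Setting $i=0$ in \eqref{EQ_expand}, we get $\ell(N_n(x,y))\in\M$.
Setting $x=2k$ and summing over $0\leq i<kt$, we get, for $5\nmid\nu$,
\[
 E_{k,y}(t)\equiv\frac5\nu\bigl(2k^2y+(2kr-2y)k^2\bigr)t^2
 =\frac{10rk^3}{N_r(2k,y)}\,t^2\pmod{\M}.
\]
For both values of $r$, the five values of $N_r(1,y)=1+ry-y^2$ modulo $5$ are
$1,1,2,3,3$, and the sum of their inverses is $4$.
If $5\nmid k$, homogeneity gives
$\sum_yN_r(2k,y)^{-1}\equiv4(2k)^{-2}=k^{-2}\pmod5$, and therefore
\[
 \sum_yE_{k,y}(t)\equiv10rk\,t^2\pmod{\M}.
\]
This also holds if $5\mid k$, since both sides then lie in $\M$.
Finally, $\sum_{k=1}^q\mu_kk=-(q-1)+q=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP_two}]
Suppose that there are three such $\alpha$.
Write the corresponding numbers $\chi(\alpha)\alpha$ as $r+5t_i$, with distinct
integers $t_1,t_2,t_3$.
For a function $G\colon\Z\to\Z_5$ consider the divided difference
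\[
 \Delta G:=\sum_{i=1}^3\frac{G(t_i)}{\prod_{j\neq i}(t_i-t_j)} .
\]
By Lagrange interpolation, $\Delta(t^m)$ is the coefficient of $t^2$ in the
remainder of $t^m$ modulo $\prod_i(t-t_i)$.
So it is an integer, and it equals $0,0,1$ for $m=0,1,2$.
In particular $\Delta\M\subset25\Z_5$.
Now take
\[
 G(t):=F_{q,\ell}(r+5t)-2\lambda_q\,(r+5t+1).
\]
By Lemma \ref{LEM_quadratic}, $\Delta G\equiv10r\not\equiv0\pmod{25}$ for every
$q$.
By Lemma \ref{LEM_linear}, $q$ divides $G(t_1)$, $G(t_2)$ and $G(t_3)$.
As the $t_i$ do not depend on $q$, this gives $\Delta G\in25\Z_5$ for large $q$,
a contradiction.
\end{proof}

\subsubsection{Case of even $\alpha$}

If $\alpha\geq4$ is even, then $D\equiv0$ or $4\pmod8$.
By Lemma \ref{LEM_norm}(3) with $p=2$, $\alpha$ is not exceptional.
This proves \eqref{EQ_goal} in the last case, and Main Theorem follows.
\qed

\section{Applications}\label{SECT_app}

Since no class number theorem was used above, we obtain a new proof of Yokoi's
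conjecture.
The deduction also shows that any proof of Main Theorem has to settle this
conjecture.

\begin{theorem}[Bir\'o \cite{Bi}]
Let $\alpha>0$ be an odd integer with $D:=\alpha^2+4$ square-free.
Then $\Q(\sqrt D)$ has class number $1$ exactly for $\alpha=1,3,5,7,13,17$.
\end{theorem}

\begin{proof}
These six fields have class number $1$ by Lemmas \ref{LEM_small} and
\ref{LEM_pid}.
Any other $\alpha$ lies in $A_{-1}$.
As $D$ is square-free, Main Theorem and \eqref{EQ_necessary} give a form of
discriminant $D$ that does not take the value $-1$, and so is not equivalent to
$N_\alpha$.
Proper classes of forms of discriminant $D$ correspond to narrow ideal classes,
so the narrow class number exceeds $1$.
It equals the class number because $N\eta=-1$.
\end{proof}

\begin{thebibliography}{HKL}

\bibitem[Bi]{Bi}
A. Bir\'o, Yokoi's conjecture, Acta Arith. {\bf 106} (2003), 85--104.

\bibitem[BG]{BG}
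A. Bir\'o and A. Granville, Zeta functions for ideal classes in real quadratic
fields, at $s=0$, J. Number Theory {\bf 132} (2012), 1807--1829.

\bibitem[CD]{CD}
E. Caeiro and H. Darmon, The Heegner--Stark theorem and Stark--Heegner points,
Essential Number Theory {\bf 4} (2025), no.~1, doi:10.2140/ent.2025.4.67.

\bibitem[CN]{CN}
P. Cassou-Nogu\`es, Valeurs aux entiers n\'egatifs des fonctions z\^eta et
fonctions z\^eta $p$-adiques, Invent. Math. {\bf 51} (1979), 29--59.

\bibitem[FG]{FG}
B. Ferrero and R. Greenberg, On the behavior of $p$-adic $L$-functions at $s=0$,
Invent. Math. {\bf 50} (1978), 91--102.

\bibitem[GLP]{GLP}
F. Galluzzi, G. Lombardo and C. Peters, Automorphs of indefinite binary
quadratic forms and K3-surfaces with Picard number 2, Rend. Sem. Mat. Univ.
Politec. Torino {\bf 68} (2010), 57--77.

\bibitem[HKL]{HKL}
K. Hashimoto, J. Keum and K. Lee, K3 surfaces with Picard number 2, Salem
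polynomials and Pell equation, J. Pure Appl. Algebra {\bf 224} (2020), 432--443;
arXiv:1711.02822.

\bibitem[H]{H}
D. Huybrechts, Lectures on K3 surfaces, Cambridge University Press, 2016.

\bibitem[S]{S}
T. Shintani, On evaluation of zeta functions of totally real algebraic number
fields at non-positive integers, J. Fac. Sci. Univ. Tokyo Sect. IA Math.
{\bf 23} (1976), 393--417.

\bibitem[T]{T}
Y. Takada, Dynamical degrees of automorphisms of K3 surfaces with Picard
number~2, arXiv:2405.15195.

\end{thebibliography}
\end{document}
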